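\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\op}{\mathrm{Op}^c}
\newcommand{\vchar}{\mathrm{Char}}
\newcommand{\rh}{R\mathcal{H}\mathit{om}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dinv}[1]{\underline{#1}^{-1}}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title{\bf THE CAUCHY-KOWALEVSKAYA-KASHIWARA THEOREM WITH GROWTH
CONDITIONS VIA A DOLBEAULT HOMOTOPY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

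\begin{abstract}
We give a direct proof of Prelli's Cauchy-Kowalevskaya-Kashiwara theorem
with growth conditions. Microlocalization is replaced by one explicit
homotopy of the Dolbeault complex and the classical theory of symmetric
hyperbolic systems.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subanalytic site of a complex manifold $X$ carries four complexes of
holomorphic functions \cite{KS01}: the ordinary one
$\OO^\varnothing_X=R\rho_*\OO_X$, the tempered one $\OO^t_X$, the Whitney one
$\OO^\w_X$, and $\OO^\omega_X=\rho_!\OO_X$. Prelli \cite{Pr08b} extended to
them Kashiwara's form \cite{Ka70} of the Cauchy-Kowalevskaya theorem: if
$f:X\to Y$ is non characteristic for a coherent $\D_Y$-module $\M$, then
$$
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y)\simeq
\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\OO^\lambda_X),
\qquad \lambda=\varnothing,t,\w,\omega .
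$$
His proof (see also \cite{Pr13}) computes the microsupport of the solution
complex. It relies on the microlocalization of subanalytic sheaves, the action
of microdifferential operators on tempered and formal microlocalization,
formulas for $f^!\OO^\lambda_Y$, and the classical theorem. We know of no other
proof of the full statement. Monteiro Fernandes \cite{MF08} proved by
successive approximations a different tempered version, with growth conditions
on parameters only. The recent inverse image theorems of Sakamoto \cite{Sa26}
again rest on microsupport estimates.

Our proof uses none of these tools. Kashiwara's reduction leaves us with a
hypersurface $\{\tau=0\}$ and a system
$P=\partial_\tau-\sum A_j\partial_{z_j}-A_0$. Estimating holomorphic solutions
is not enough at this point, because $\OO^t$ is not concentrated in degree
zero. We must let $P$ act on smooth forms, where its Cauchy problem is ill
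posed. However, only the homotopy class of an operator on the Dolbeault
complex matters, and $\tau P$ is homotopic to an operator with principal part
$$
\tau\partial_\tau+\bar\tau\partial_{\bar\tau}
-\sum_j\bigl(\tau A_j\partial_{z_j}+\bar\tau A_j^*\partial_{\bar z_j}\bigr).
$$
This operator is symmetric hyperbolic along each real ray from $\tau=0$, so it
can be inverted degree by degree. A single estimate shows that the inverse
preserves both the tempered and the Whitney condition.

Symmetrizing an analytic system by adding the Cauchy-Riemann equations is an
idea of Garabedian \cite{Ga60} (see \cite[\S5.6]{Ki25} for a short account).
Our contribution is to use a radial form of it as a homotopy, which reaches
all the cohomology sheaves at once. The dilations are borrowed from the usual
proof of the Poincar\'e lemma, and the shape of our neighborhoods from the
precise Cauchy-Kowalevskaya theorem, as in \cite{BS76}.

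\medskip
The paper has four sections.

\textbf{Section \ref{s1}} describes smooth functions with growth conditions
and proves the Poincar\'e lemma for them.

\textbf{Section \ref{s2}} defines the comparison morphism and shows that a non
characteristic module is locally a quotient of a first order system.

\textbf{Section \ref{s3}} contains the new argument: we construct the homotopy
and invert the resulting operator.

\textbf{Section \ref{s4}} deduces the theorem.

\section{Subanalytic sheaves}\label{s1}

This section collects what we need about smooth functions on the subanalytic
site. General references are \cite{KS01} and \cite{Pr08a}. The two lemmas are
essentially known (compare \cite{KS96,KS01,Pr13}). We prove them so that no
inverse image formula has to be quoted.

\subsection{Smooth functions with growth conditions}

Let $M$ be a real analytic manifold and $\op(M)$ the family of its relatively
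compact subanalytic open subsets. Sheaves on $M_{sa}$ are sheaves on $\op(M)$
for finite coverings. A morphism between them is a monomorphism, or an
isomorphism, if it is so on some neighborhood of each point. For a real
analytic map $f$, the functor $f^{-1}$ is exact, and $f^{-1}F$ is associated
with the presheaf $U\mapsto\varinjlim_{V\supset f(U)}F(V)$.

Let $\rho:M\to M_{sa}$ be the morphism of sites and $\rho_!$ the left adjoint
of $\rho^{-1}$. Both $\rho_!$ and $\rho^{-1}$ are exact and commute with
tensor products and inverse images, and $\rho^{-1}\rho_*\simeq\mathrm{id}$
\cite[\S1]{Pr08a}.

For $U\subset\R^m$ put $d_U(x)=\mathrm{dist}(x,\R^m\setminus U)$. In a chart,
the four sheaves $\C^\lambda_M$ of smooth functions are as follows.
\begin{itemize}
\item $\C^\varnothing_M=\rho_*\C^\infty_M$.
\item $\C^t_M(U)$ consists of the smooth functions on $U$ each derivative of
which is $O(d_U^{-k})$ for some $k$.
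\item $\C^\w_M$ is the subsheaf of $\C^\varnothing_M$ such that
$\C^\w_M(U)=\C^\infty(M)|_U$ when $U$ is locally cohomologically trivial
(l.c.t.), that is, when $\rh(\CC_U,\CC_M)\simeq\CC_{\overline U}$. Each member
of $\op(M)$ is a finite union of l.c.t.\ ones.
\item $\C^\omega_M=\rho_!\C^\infty_M=\rho_!\rho^{-1}\C^\varnothing_M$.
\end{itemize}

We shall use \L ojasiewicz's inequality \cite[Theorem 6.4]{BM88}: if
$a,b\geq0$ are continuous subanalytic functions on a compact subanalytic set
and $a^{-1}(0)\subset b^{-1}(0)$, then $a\geq\varepsilon b^l$ for some
$\varepsilon,l>0$. Taking $a=d_V\circ f$ and $b=d_U$, we see that pull-back by
a real analytic map $f$ preserves $\C^t$. It clearly preserves the other three
sheaves.

\begin{lem}\label{bounded}
For $U\in\op(\R^m)$, the space $\C^\w_{\R^m}(U)$ consists of the smooth
functions on $U$ all of whose derivatives are bounded.
\end{lem}

\begin{proof}
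Both conditions define subsheaves of $\C^\varnothing$, so we may take $U$
l.c.t. We must extend to $\R^m$ a function $u$ with bounded derivatives. By
\cite{Ku92}, $U$ is a finite union of subanalytic sets $S_j$ in which any two
points $x,x'$ are joined by an arc of length at most $C|x-x'|$. By Taylor's
formula along these arcs, the derivatives of $u$ extend by continuity to a
Whitney jet on each $\overline{S_j}$.

Thus the set of limit values of $\partial^\alpha u$ at $x\in\overline U$ is
finite. It is also connected, since small balls centered at $x$ meet the
l.c.t.\ set $U$ in connected sets. Hence the jets agree on overlaps. Whitney
jets on finitely many compact subanalytic sets that agree on overlaps come
from one smooth function on $\R^m$, by the theorems of \L ojasiewicz and
Whitney \cite[Ch.~I, \S\S4--5]{Ma66}.
\end{proof}

\subsection{The Poincar\'e lemma}

\begin{lem}\label{poincare}
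Let $p:\R^m\times\R\to\R^m$, $p(x,s)=x$. For each $\lambda$ the following
sequence is exact:
$$
0\to p^{-1}\C^\lambda_{\R^m}\to\C^\lambda_{\R^{m+1}}
\xrightarrow{\ \partial_s\ }\C^\lambda_{\R^{m+1}}\to0 .
$$
\end{lem}

\begin{proof}
The case $\omega$ follows from the case $\varnothing$ by applying
$\rho_!\rho^{-1}$, so let $\lambda\neq\omega$. A bounded subanalytic open set
is a finite union of open cells \cite{Wi05}. We may therefore work on a set
$U\in\op(\R^{m+1})$ whose fibers under $p$ are intervals. The function
$r(x)=\max_sd_U(x,s)$ is subanalytic, $1$-Lipschitz, and positive exactly on
$p(U)$.

(i) If $u\in\C^\lambda(U)$ and $\partial_su=0$, then $u=v\circ p$ with $v$
smooth on $p(U)$. If $u$ has bounded derivatives, so does $v$. If $u$ is
tempered, each derivative of $v$ is $O(r^{-k})$ for some $k$, and
$r\geq\varepsilon d_{p(U)}^{\,l}$. In all cases $v\in\C^\lambda(p(U))$.

(ii) Let $g\in\C^\lambda(U)$. For $\lambda=\w$, the function $g$ extends to
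$\R^{m+1}$ after passing to a finite covering, and we integrate the extension.
For $\lambda=\varnothing,t$, take a Whitney partition of unity $(\chi_j)$ on
$p(U)$ at scale $r$ \cite[Theorem 1.4.10]{Ho83}. The $\chi_j$ are supported in
balls $|x-x_j|<r(x_j)/2$ with bounded overlap, and
$|\partial^\alpha\chi_j|\leq C_\alpha r^{-|\alpha|}$. Choose $s_j$ with
$d_U(x_j,s_j)=r(x_j)$ and put
$$
u(x,s)=\sum_j\chi_j(x)\int_{s_j}^sg(x,\sigma)\,d\sigma .
$$
On the support of $\chi_j$ we have $d_U(x,s_j)\geq r(x)/3\geq d_U(x,s)/3$. So
$u$ is smooth on $U$ and $\partial_su=g$. Since the fibers are intervals,
\L ojasiewicz's inequality gives
$$
\min_{\sigma\in[s,s']}d_U(x,\sigma)\geq
\varepsilon\min\bigl(d_U(x,s),d_U(x,s')\bigr)^l .
$$
Differentiating the formula for $u$ now shows that $u$ is tempered if $g$ is.
\end{proof}

\section{$\D$-modules}\label{s2}

This section is algebraic. For the basic facts on coherent $\D$-modules and
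characteristic varieties we follow \cite{Ka03}.

\subsection{Notation and the comparison morphism}

Let $f:X\to Y$ be holomorphic, with associated maps
$T^*X\xleftarrow{f_d}X\times_YT^*Y\xrightarrow{f_\pi}T^*Y$. For a coherent
$\D_Y$-module $\M$ put $\dinv f\M=\D_{X\to Y}\otimes^L_{f^{-1}\D_Y}f^{-1}\M$.
One calls $f$ non characteristic for $\M$ if $f_d$ annihilates no nonzero
covector of $f_\pi^{-1}\vchar(\M)$. In that case $\dinv f\M$ is a coherent
$\D_X$-module in degree zero, and
\begin{equation}\label{char}
\vchar(\dinv f\M)\subset f_df_\pi^{-1}\vchar(\M)
\end{equation}
by \cite[Theorem 4.7]{Ka03}.

Let $\A^\lambda_X$ be the complex of $(0,\bullet)$-forms with coefficients in
$\C^\lambda_X$ and differential $\dbar$. The ring $\rho_!\D_X$ acts on the
coefficients in holomorphic coordinates, and $\A^\lambda_X$ represents
$\OO^\lambda_X$. For $\lambda=\w$ this is the definition, and for
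$\lambda=\varnothing,\omega$ it is Dolbeault's lemma. For $\lambda=t$ one often
takes tempered distributions as coefficients; the inclusion of $\A^t_X$ in that
complex is a quasi-isomorphism \cite[Theorem 10.5]{KS96}.

By the chain rule, pull-back of forms defines a morphism of complexes of
$\rho_!\D_X$-modules
$$
\rho_!\D_{X\to Y}\otimes_{f^{-1}\rho_!\D_Y}f^{-1}\A^\lambda_Y\to\A^\lambda_X,
\qquad 1\otimes u\mapsto f^*u .
$$
Applying $\rho_!\D_{X\to Y}\otimes^L_{f^{-1}\rho_!\D_Y}f^{-1}(\cdot)$ to both
arguments of $\rh$ and composing with this morphism, we get
\begin{equation}\label{phi}
\varphi_f(\M):f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y)\to
\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\OO^\lambda_X).
\end{equation}
It is functorial in $\M$ and compatible with long exact sequences. Like
pull-back of forms, it is compatible with composition of maps.

\subsection{First order systems}

Let $Y$ be a ball centered at $0$ in $\CC^n\times\CC$, with coordinates
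$(z,\tau)$, and let $i:X=\{\tau=0\}\hookrightarrow Y$. Consider an operator
\begin{equation}\label{P}
P=\partial_\tau-\sum_{j=1}^nA_j\partial_{z_j}-A_0,
\end{equation}
where the $A_j$ are $N\times N$ matrices holomorphic near $\overline Y$. Put
$\M_P=\D_Y^N/\D_Y^NP$.

The determinant of the symbol of $P$ equals $1$ at $d\tau$, so $i$ is non
characteristic for $\M_P$. Since $P$ is monic in $\partial_\tau$, right
multiplication by $P$ is injective, and each class in $\M_P$ has a unique
representative not involving $\partial_\tau$. Hence
$\dinv i\M_P=(\M_P/\tau\M_P)|_X$ is free over $\D_X$ on the $N$ canonical
generators.

\begin{lem}\label{quotient}
If $i$ is non characteristic for a coherent module $\M$, then near $0$ the
module $\M$ is a quotient of some $\M_P$.
\end{lem}

\begin{proof}
By taking direct sums we may assume $\M=\D_Ye$ with $e\neq0$. Since
$(0;d\tau)\notin\vchar(\M)$, we have $Qe=0$ for an operator $Q$ of some order
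$k\geq1$ in which $\partial_\tau^k$ has coefficient $1$. Take as generators
the sections $e_\alpha=\partial^\alpha e$, $|\alpha|<k$. Each
$\partial^\beta e$ with $|\beta|\leq k$, except $\partial_\tau^ke$, is of the
form $e_\alpha$ or $\partial_{z_j}e_\alpha$. The relation $Qe=0$ expresses
$\partial_\tau^ke$ as an $\OO_Y$-linear combination of these. So every
$\partial_\tau e_\alpha$ is such a combination, which is a system of the form
\eqref{P}.
\end{proof}

\section{Hyperbolic systems and the Dolbeault complex}\label{s3}

In this section we solve the Cauchy problem for $P$ on the Dolbeault complex.
The analytic input is Friedrichs' theorem on symmetric hyperbolic systems
\cite{Fr54}; a textbook account is \cite[Ch.~2]{Ra12}.

\subsection{Symmetric hyperbolic systems}

Consider, for $s\geq0$, $x\in\R^m$ and a parameter $y\in\R^l$, the problem
\begin{equation}\label{sh}
\partial_sv=\sum_{j=1}^mH_j\partial_{x_j}v+H_0v+G,\qquad v|_{s=0}=0 .
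\end{equation}
The matrices $H_j$ and the vector $G$ are smooth in $(s,x,y)$, and
$H_1,\dots,H_m$ are Hermitian. We say that the speed is at most $c$ if
$\|\sum_{j\geq1}\xi_jH_j\|\leq c|\xi|$ for all $\xi\in\R^m$.

\begin{teo}[Friedrichs]\label{friedrichs}
{\rm (i)} Let the data be given on a relatively open set
$W\subset\{s\geq0\}$, with speed at most a continuous function $c(y)$. Suppose
that $W$ contains, with each of its points $(s,x,y)$, the cone
$$
\{(s',x',y):\ 0\leq s'\leq s,\ |x'-x|\leq c(y)(s-s')\}.
$$
Then \eqref{sh} has a unique smooth solution on $W$.

{\rm (ii)} Fix $y$ and a constant $c>0$. Suppose that the speed is at most $c$
on $\Gamma=\{0\leq s\leq1,\ |x|\leq c(2-s)\}$. Then a smooth solution on
$\Gamma$ satisfies
$$
\|v(1,\cdot)\|_{L^2(|x|\leq c)}\leq C\|G\|_{L^2(\Gamma)},
$$
where $C$ depends only on bounds for $H_0$ and the $\partial_{x_j}H_j$ on
$\Gamma$.
\end{teo}

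Part (ii) is the energy inequality, which holds on any such truncated cone and
gives uniqueness. Existence is usually stated on the whole space. To obtain
(i), cut off the data outside a neighborhood of a cone, regard $y$ as further
space variables, and glue the local solutions by uniqueness.

We shall apply the theorem through Garabedian's observation: for any matrix
$A$, with adjoint $A^*$, the operator
\begin{equation}\label{herm}
A\partial_{z_j}+A^*\partial_{\bar z_j}
=\frac{A+A^*}{2}\,\partial_{\mathrm{Re}\,z_j}
+\frac{A-A^*}{2\sqrt{-1}}\,\partial_{\mathrm{Im}\,z_j}
\end{equation}
has Hermitian coefficients and speed at most $\|A\|$.

\subsection{The homotopy}

Let $P$ be as in \eqref{P}. Define two complexes on $X_{sa}$ by
$$
\F_1=(i^{-1}\A^\lambda_Y)^N,\qquad
\F_0=\ker\bigl(i^*:\F_1\to(\A^\lambda_X)^N\bigr).
$$
We have morphisms of complexes $P:\F_0\to\F_1$ and $\tau:\F_1\to\F_0$.

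Let $\iota_0$ and $\iota_j$ be the contractions with $\partial_{\bar\tau}$ and
$\partial_{\bar z_j}$. Put
\begin{equation}\label{h}
h=\bar\tau\Bigl(\iota_0-\sum_{j=1}^nA_j^*\iota_j\Bigr),\qquad
L=\tau P+\dbar h+h\dbar .
\end{equation}
Because of the factor $\bar\tau$, the operator $h$ preserves $\F_0$, and hence
so does $L$. For a smooth matrix $S$, Cartan's formula reads
$\dbar\circ S\iota_j+S\iota_j\circ\dbar
=S\partial_{\bar z_j}+(\dbar S)\wedge\iota_j$, and similarly for $\iota_0$.
Therefore $L=E-B$, where
\begin{align*}
E&=\tau\partial_\tau+\bar\tau\partial_{\bar\tau}+d\bar\tau\wedge\iota_0,\\
B&=\sum_{j=1}^n\bigl(\tau A_j\partial_{z_j}
+\bar\tau A_j^*\partial_{\bar z_j}\bigr)
+\tau A_0+\sum_{j=1}^n\dbar(\bar\tau A_j^*)\wedge\iota_j .
\end{align*}
For $s\geq0$ let $\mu_s(z,\tau)=(z,s\tau)$, and let $B_s$ be $B$ with each
$A_j$ replaced by $A_j\circ\mu_s$. Its coefficients are smooth up to $s=0$.
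Pull-back of forms by $\mu_s$ multiplies $\tau$, $\bar\tau$ and $d\bar\tau$ by
$s$. It commutes with $\dbar$ and with $\partial_{z_j}$, $\partial_{\bar z_j}$,
$\iota_j$ for $j\geq1$. Hence
\begin{equation}\label{scale}
s\,\partial_s\mu_s^*=\mu_s^*E,\qquad \mu_a^*B_s=aB_{as}\,\mu_a^* .
\end{equation}

\begin{prop}\label{key}
For $\nu=0,1$ and each $\lambda$, the morphism $L+\nu:\F_\nu\to\F_\nu$ is an
isomorphism.
\end{prop}

\begin{proof}
The case $\omega$ follows from the case $\varnothing$ by applying
$\rho_!\rho^{-1}$, so let $\lambda\neq\omega$. Let $U\in\op(X)$ and let
$V\in\op(Y)$ satisfy $V\cap X=U$; such $V$ are cofinal among the subanalytic
open neighborhoods of $U$. The function $d(z)=d_V(z,0)$ is subanalytic,
$1$-Lipschitz, and positive exactly on $U$. Put
$$
c=1+\sum_{j=1}^n\sup_Y\|A_j\|,\qquad
V_1=\{c|\tau|<d(z)\},\qquad V_2=\{6c|\tau|<d(z)\}.
$$
These are subanalytic open sets with $U\subset V_2\subset V_1\subset V$.

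Let $g\in\A_Y^\lambda(V)^N$, with $i^*g=0$ if $\nu=0$. We show in (i) that
$(L+\nu)u=g$ has a unique smooth solution on $V_1$, subject to $i^*u=0$ if
$\nu=0$. We show in (ii) that $u\in\A_Y^\lambda(V_2)^N$. The proposition follows
by taking the inductive limit over $V$ and then the associated sheaves.

\smallskip
(i) On $W=\{(s,z,\tau):s\geq0,\ (z,s\tau)\in V_1\}$ consider the following
problem for a form $v_s$ in $(z,\tau)$ depending on $s$:
\begin{equation}\label{cauchy}
\partial_sv_s=B_sv_s+G_s,\qquad v_0=0,
\qquad\text{where } G_s=s^{\nu-1}\mu_s^*g .
\end{equation}
The form $G_s$ is smooth on $W$. Indeed, if $\nu=0$ then $\mu_0^*g=0$, so that
\begin{equation}\label{G}
G_s=\int_0^1(\partial_\sigma\mu_\sigma^*g)|_{\sigma=\theta s}\,d\theta .
\end{equation}
By \eqref{herm}, the problem \eqref{cauchy} is of type \eqref{sh} for the
coefficients of $v$, with space variable $z$, parameter $\tau$, and speed at
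most $c|\tau|$. The set $W$ contains the required cones: if
$d(z)>cs|\tau|$ and $|z'-z|\leq c|\tau|(s-s')$, then $d(z')>cs'|\tau|$. So
\eqref{cauchy} has a unique smooth solution $v$.

By \eqref{scale}, every smooth form $u$ on $V_1$ satisfies, for $s>0$,
\begin{equation}\label{ray}
(\partial_s-B_s)(s^\nu\mu_s^*u)=s^{\nu-1}\mu_s^*(L+\nu)u .
\end{equation}
If $u$ is a solution of our equation, then $s^\nu\mu_s^*u$ solves
\eqref{cauchy}, and so $u=v_1$. This proves uniqueness.

For existence, put $u=v_1$. For $a>0$ the family $a^\nu\mu_a^*v_{s/a}$ is
defined on $W$ and solves \eqref{cauchy}, by \eqref{scale}. It therefore
equals $v_s$. Taking $a=s$ gives $v_s=s^\nu\mu_s^*u$. Now \eqref{ray} at $s=1$
gives $(L+\nu)u=g$. If $\nu=0$, letting $s\to0$ gives $\mu_0^*u=0$, that is,
$i^*u=0$.

\smallskip
(ii) Let $y=(z,\tau)\in V_2$, and let $K_z$ be the ball of center $(z,0)$ and
radius $d(z)/2$. Let
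$\Gamma=\{(s,\zeta)\in[0,1]\times\CC^n:|\zeta|\leq c(2-s)\}$. For
$(s,\zeta)\in\Gamma$, the point $(z+\tau\zeta,s\tau)$ is within
$3c|\tau|<d(z)/2$ of $(z,0)$, so it lies in $K_z\cap V_1$. Regarding $v$ as a
column of coefficients, put
$$
\tilde v(s,\zeta,y)=v_s(z+\tau\zeta,\tau),
\qquad\text{so that}\quad u(y)=\tilde v(1,0,y).
$$
This substitution turns $\tau\partial_{z_j}$ and
$\bar\tau\partial_{\bar z_j}$ into $\partial_{\zeta_j}$ and
$\partial_{\bar\zeta_j}$. Thus $\tilde v$ solves a problem \eqref{sh} on the
fixed cone $\Gamma$, with parameter $y$ and speed at most $c$. Its
coefficients and all their derivatives are bounded on $\Gamma\times V_2$.

Differentiate this system in $(\zeta,y)$. The derivatives of $\tilde v$ of
order at most $k$, collected in one column, solve a problem of the same kind,
with the same principal part repeated along the diagonal. By \eqref{cauchy}
and \eqref{G}, its source term is bounded by a constant times the supremum on
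$K_z$ of the derivatives of $g$ of order at most $k+1$. Take
$k=|\alpha|+n+1$. Theorem \ref{friedrichs}(ii) and Sobolev's inequality on the
ball $|\zeta|\leq c$ give
\begin{equation}\label{estimate}
|\partial^\alpha u(y)|\leq
C_\alpha\max_{|\beta|\leq|\alpha|+n+2}\ \sup_{K_z}|\partial^\beta g|,
\end{equation}
where the derivatives are in all real variables and $C_\alpha$ is independent
of $y\in V_2$.

If $g$ has bounded derivatives, so does $u|_{V_2}$; this settles
$\lambda=\w$ by Lemma \ref{bounded}. On $K_z$ we have
$d_V\geq d(z)/2\geq d_{V_2}(y)$; this settles $\lambda=t$.
\end{proof}

\begin{cor}\label{qis}
The morphism $P:\F_0\to\F_1$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
By \eqref{h}, $\tau P$ is homotopic to $L$ on $\F_0$, and $P\tau=\tau P+1$ is
homotopic to $L+1$ on $\F_1$. By Proposition \ref{key}, both composites induce
isomorphisms on cohomology sheaves. Hence so does $P$.
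\end{proof}

\section{Cauchy-Kowalevskaya-Kashiwara theorem}\label{s4}

We now pass from first order systems to all coherent modules. The reduction is
the one Kashiwara used in the classical case \cite{Ka70,Ka03}.

\subsection{Statement of the theorem}

\begin{teo}[Prelli]\label{ckk}
Let $f:X\to Y$ be a holomorphic map of complex manifolds, non characteristic
for a coherent $\D_Y$-module $\M$. For $\lambda=\varnothing,t,\w,\omega$, the
morphism \eqref{phi} is an isomorphism:
$$
f^{-1}\rh_{\rho_!\D_Y}(\rho_!\M,\OO^\lambda_Y)\xrightarrow{\ \sim\ }
\rh_{\rho_!\D_X}(\rho_!\dinv f\M,\OO^\lambda_X).
$$
\end{teo}

\subsection{Proof of the theorem}

Below, $[F\to F']$ denotes the total complex of a morphism of complexes, with
$F$ in column zero.

\begin{prop}\label{basic}
The following morphisms are isomorphisms:
\begin{itemize}
\item[{\rm (i)}] $\varphi_i(\M_P)$, for $i$ the embedding of $\{\tau=0\}$ and
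$P$ as in \eqref{P};
\item[{\rm (ii)}] $\varphi_p(\D_Y)$, for $p:X=Y\times\CC\to Y$ the projection.
\end{itemize}
\end{prop}

\begin{proof}
(i) The free resolution of $\M_P$ given by $P$ identifies the source with
$[\F_1\xrightarrow{P}\F_1]$. The canonical basis of $\dinv i\M_P$ identifies
the target with $(\A_X^\lambda)^N$. By functoriality for $\D_Y^N\to\M_P$, the
morphism is $i^*$ on column zero and $0$ on the other column. It is surjective,
since a form on $X$ can be pulled back by $(z,\tau)\mapsto z$. Its kernel
$[\F_0\xrightarrow{P}\F_1]$ is acyclic by Corollary \ref{qis}.

(ii) We may assume that $Y$ is open in $\CC^n$. Let $\tau$ be the coordinate
on $\CC$. Since $\dinv p\D_Y=\D_X/\D_X\partial_\tau$, the morphism is the
pull-back
$$
p^{-1}\A^\lambda_Y\to[\A^\lambda_X\xrightarrow{\partial_\tau}\A^\lambda_X].
$$
The target is the Dolbeault complex in the variables of $Y$, with coefficients
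in the Koszul complex of $(\partial_\tau,\partial_{\bar\tau})$ on
$\C^\lambda_X$. This Koszul complex is isomorphic to that of
$(\partial_{\mathrm{Re}\,\tau},\partial_{\mathrm{Im}\,\tau})$, which resolves
$p^{-1}\C^\lambda_Y$ by Lemma \ref{poincare} applied twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ckk}]
(i) The statement is local. Factoring $f$ through its graph, we write it
locally as a composite of embeddings of hypersurfaces and projections with
fibers of dimension one. If $f_1\circ f_2$ is non characteristic for $\M$,
then so is $f_1$ near the image of $f_2$, and $f_2$ is non characteristic for
$\dinv{f_1}\M$ by \eqref{char}. We may therefore assume that $f$ is $i$ or $p$.

(ii) Locally there is an exact sequence of coherent modules
$$
0\to\M'\to\M''\to\M\to0
$$
with $\M''=\M_P$ if $f=i$ (Lemma \ref{quotient}), and $\M''=\D_Y^N$ if $f=p$.
The map $f$ is non characteristic for $\M''$, hence for $\M'$, and
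$\varphi_f(\M'')$ is an isomorphism by Proposition \ref{basic}.

We prove by induction on $k$ that $H^k\varphi_f(\M)$ is an isomorphism for all
non characteristic $\M$, on all open subsets of $Y$. For $k<0$ both sides
vanish. Let $T^k(\M)$ be the $k$-th cohomology sheaf of either side of
\eqref{phi}. Then $\varphi_f$ is a morphism between two exact sequences
$$
T^{k-1}(\M'')\to T^{k-1}(\M')\to T^k(\M)\to T^k(\M'')\to T^k(\M').
$$
It is an isomorphism on the first and fourth terms, and on the second by
induction. So it is a monomorphism on the third. This holds for every $\M$,
and in particular for $\M'$, so it is also a monomorphism on the fifth. By the
five lemma it is an isomorphism on the third.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BM88} E.~Bierstone, P.~Milman, \emph{Semianalytic and subanalytic
sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

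\bibitem{BS76} J.-M.~Bony, P.~Schapira, \emph{Propagation des singularit\'es
analytiques pour les solutions des \'equations aux d\'eriv\'ees partielles},
Ann. Inst. Fourier 26 (1976), 81--140.

\bibitem{Fr54} K.~O.~Friedrichs, \emph{Symmetric hyperbolic linear
differential equations}, Comm. Pure Appl. Math. 7 (1954), 345--392.

\bibitem{Ga60} P.~R.~Garabedian, \emph{Stability of Cauchy's problem in space
for analytic systems of arbitrary type}, J. Math. Mech. 9 (1960), 905--914.

\bibitem{Ho83} L.~H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem{Ka70} M.~Kashiwara, \emph{Algebraic study of systems of partial
differential equations}, Master's thesis, Tokyo, 1970; M\'em. Soc. Math.
France 63 (1995).

\bibitem{Ka03} M.~Kashiwara, \emph{D-modules and microlocal calculus}, Transl.
Math. Monogr. 217, Amer. Math. Soc., 2003.

\bibitem{KS96} M.~Kashiwara, P.~Schapira, \emph{Moderate and formal cohomology
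associated with constructible sheaves}, M\'em. Soc. Math. France 64 (1996).

\bibitem{KS01} M.~Kashiwara, P.~Schapira, \emph{Ind-sheaves}, Ast\'erisque 271
(2001).

\bibitem{Ki25} S.~Kichenassamy, \emph{Symmetric hyperbolic systems and shock
waves}, arXiv:2507.06686.

\bibitem{Ku92} K.~Kurdyka, \emph{On a subanalytic stratification satisfying a
Whitney property with exponent 1}, in Real algebraic geometry (Rennes, 1991),
Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem{Ma66} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford
Univ. Press, 1966.

\bibitem{MF08} T.~Monteiro Fernandes, \emph{Microsupport of tempered solutions
of D-modules associated to smooth morphisms}, arXiv:0808.0887.

\bibitem{Pr08a} L.~Prelli, \emph{Sheaves on subanalytic sites}, Rend. Semin.
Mat. Univ. Padova 120 (2008), 167--216.

\bibitem{Pr08b} L.~Prelli, \emph{Cauchy-Kowaleskaya-Kashiwara theorem with
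growth conditions}, arXiv:0804.0576.

\bibitem{Pr13} L.~Prelli, \emph{Microlocalization of subanalytic sheaves},
M\'em. Soc. Math. France 135 (2013); arXiv:math/0702459.

\bibitem{Ra12} J.~Rauch, \emph{Hyperbolic partial differential equations and
geometric optics}, Grad. Stud. Math. 133, Amer. Math. Soc., 2012.

\bibitem{Sa26} R.~Sakamoto, \emph{Strong regularity and microsupport estimates
for multi-microlocalizations of subanalytic sheaves}, arXiv:2603.10820.

\bibitem{Wi05} A.~J.~Wilkie, \emph{Covering definable open sets by open
cells}, in O-minimal structures (Lisbon, 2003), Cuvillier, 2005.

\end{thebibliography}
\end{document}
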